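\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{The dark $G$-odd state of $G(2)$ gauge--Higgs theory at strong coupling:\\
spin, mass and exclusion of a scalar ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spin and mass of the lightest dark $G$-odd state of the
four-dimensional $G(2)\to SU(3)$ lattice gauge--Higgs theory at small inverse
gauge coupling $\beta$. The bounds are uniform in the volume and in the hopping
parameter $\kappa$. Earlier arguments favored $1^{+-}$ in separate limits but
allowed a deeply bound $0^{--}$ state. We prove that, for every $\kappa>0$, the
entire $0^{--}$ spectrum lies at least $\ln(1/\beta)-O(1)$ above the $1^{+-}$
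mass. Up to $O(\beta)$, that mass is the smaller of an explicit two-vector mass
and an explicit glue mass, also where the two cross. Once $\kappa$ exceeds a
fixed multiple of $\beta$, the $1^{+-}$ state is strictly lighter than every other
odd channel. These statements concern the lattice theory and do not include its
continuum limit.

We then consider the $E_7$ embedding with a separated $\mathbf{1539}_H$. We
construct the dressed parent of the dimension-nine odd operator, whose existence
was open, and prove that its dark component is nonzero.
\end{abstract}

\maketitle

\section{Introduction and motivations}

A scalar in the $\mathbf7$ breaks $G(2)$ to $SU(3)$ and gives mass to six vectors
$X,\bar X$ \cite{Holland}. The renormalizable theory has an accidental parity,
which acts as charge conjugation on $SU(3)$ and stabilizes the lightest odd state
\cite{Buttazzo}. Masi \cite{Masi} identified two candidates for this state, a
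two-vector or glue level with $J^{PC}=1^{+-}$ and a three-vector level with
$J^{PC}=0^{--}$. He also showed that the parity cannot remain exact in the
mirror-free $G(2)$--$E_6$--$E_7$ model in which $SU(3)$ is color. We address three
questions left open by that work: i) whether the scalar can bind below the axial
vector; ii) what the lowest odd level and its mass are when the vector and glue
branches cross; iii) whether the $\mathbf{1539}_H$ embedding still removes the
leading odd operator once the other Higgs fields condense.

\paragraph{From reference configurations to the full spectrum.}
Ref.~\cite{Masi} compares constituent Hamiltonians with pure-$SU(3)$ glueball data
\cite{AT}. As it stresses, these inputs hold in different limits and give no lower
bound on the interacting $0^{--}$ spectrum. We work instead with the full transfer
operator of the standard fixed-length lattice model \cite{Holland,WWW}. No
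constituent potential or truncation of the operator basis is assumed. The price is
that the bare gauge coupling must be strong.

\paragraph{Relation to earlier strong-coupling work.}
Analyticity and clustering at strong coupling go back to
Refs.~\cite{OS,FS}. M\"unster computed glueball masses and an effective transfer
matrix for their splittings \cite{Munster81,Munster85}, and Schor constructed
glueballs rigorously \cite{Schor83,Schor84}. Our glue mass at large $\kappa$ is the
known leading term of that theory. We borrow the idea of expanding in the coupling
across each time slab from Spencer and Schor \cite{Spencer,Schor83}, and the
decomposition into irreducible pieces from the Ornstein--Zernike analysis of
Ref.~\cite{BF}. Recent rigorous work treats an $SU(2)$ glueball at weak coupling on
a twisted torus \cite{Misumi} and one-sided mass bounds in lower dimensions
\cite{GMR}. We know of no earlier ordering theorem for the odd sector of the
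$G(2)$ Higgs model. The main difficulty is uniformity in $\kappa$, because the
leading state changes twice as $\kappa$ varies.

\paragraph{Main results and organization.}
First, both odd spin-zero channels are separated from the $1^{+-}$ level by a gap
that grows as $\ln(1/\beta)$, for all $\kappa>0$. Second, the $1^{+-}$ mass is
explicit up to $O(\beta)$, uniformly through both level crossings. Third, for
$\kappa$ above a fixed multiple of $\beta$, the $1^{+-}$ level is the odd ground
state. This needs a further calculation, since four other cubic channels are
degenerate with the two-vector $1^{+-}$ at leading order. Fourth, the dressed
$E_7$ parent exists and has a nonzero dark component.

Section~\ref{sec:model} states the ordering theorem. Section~\ref{sec:scalar}
proves the first two results, Sec.~\ref{sec:fine} the third, and
Sec.~\ref{sec:UV} the fourth. Two estimates are proved in the appendices.

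\section{The $G$-odd channels of the lattice theory: mass and spin hierarchies}
\label{sec:model}

\subsection{Action, dark $G$-parity and transfer operator}

Let $O_{ijk}$ be the octonionic tensor and $(a\times a')_i=O_{ijk}a_ja'_k$. Put
$J_aa'=a\times a'$, $e=e_7$ and $J=J_e$, so that $\tr(J_a^TJ_{a'})=6\,a\cdot a'$.
The lattice is $(\mathbb Z/L)^3\times\{0,\dots,N\}$, with $L\ge8$ and free
boundaries in time. Links carry matrices $U_{xy}=U_{yx}^T\in G(2)$ in the
$\mathbf7$, and sites carry unit vectors $S_x\in\mathbb R^7$. The weight is
\begin{equation}
\exp\Big(b\sum_p\tr U_p+\kappa\sum_{\langle xy\rangle}S_x\cdot U_{xy}S_y\Big),
\qquad b=\beta/7 .
\end{equation}
Dark $G$-parity is $S\to-S$.

In unitary gauge, $S_x=e$, the residual gauge group is $SU(3)$. The parity
conjugates every link by an element $U_B\in G(2)$ with $U_Be=-e$. At $b=0$ the
links are independent, with distribution
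\begin{equation}
d\mu_\kappa\propto e^{\kappa r}dU,\qquad r=e\cdot Ue .
\end{equation}
We write $\E$ for this average. The variable $r$ has density proportional to
$e^{\kappa r}(1-r^2)^2$ on $[-1,1]$. Three moments will be needed:
\begin{equation}
c=\E r=\frac{I_{7/2}(\kappa)}{I_{5/2}(\kappa)},\qquad
s=\frac{\E(1-r^2)}6=\frac c\kappa,\qquad
c'=\frac{\E[r(1-r^2)]}{\E(1-r^2)} .
\end{equation}
Here $I_\nu$ is the modified Bessel function. Throughout, $C$, $O(\cdot)$ and
$\asymp$ refer to constants independent of $b,\kappa,L,N$. In this notation
$c\asymp\kappa/(1+\kappa)$ and $s\asymp1/(1+\kappa)$.

A \emph{slab} is the layer between two neighboring time slices. Let $U,U'$ be the
spatial links on its two sides and $V_x$ its temporal links. Its kernel is
\begin{equation}
K(U,U')=\E_V\exp\Big(b\sum_{\langle xy\rangle}
\tr\big(U_{xy}V_yU_{xy}'^{\,T}V_x^T\big)\Big).
\end{equation}
The transfer operator is $\mathbb T=\varphi K\varphi$, where
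$\varphi=\exp(\frac b2\sum_p\tr U_p)$ contains the plaquettes of one slice. It acts
on gauge-invariant functions in $L^2(\otimes\mu_\kappa)$. It is a positive operator
\cite{Luscher,OS}, and it is compact with a strictly positive kernel. Its top
eigenvalue $\tau_0$ is therefore simple, with a positive eigenfunction.

For an irreducible representation $\Gamma$ of the cubic group with inversion, let
$\tau_\Gamma$ be the norm of $\mathbb T$ on the $G$-odd, zero-momentum states of
type $\Gamma$. Define
\begin{equation}
M_\Gamma=\ln(\tau_0/\tau_\Gamma).
\end{equation}
This is the bottom of the whole channel, so it includes all bound and scattering
states. As usual we write $1^{+-}$, $1^{--}$, $0^{+-}$ and $0^{--}$ for
$T_1^+$, $T_1^-$, $A_1^+$ and $A_1^-$.

\subsection{Gauge-invariant odd operators}

For a link matrix set $u=Ue-re$ and $v=U^Te-re$. Let $u_d$ be the vector $u$ of
$U_{x,x+d}$, where $d$ is one of the six spatial directions. The lattice form of
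the two-vector operator of Ref.~\cite{Masi} is
\begin{equation}
B_{x;dd'}=\frac{Ju_d\cdot u_{d'}}{\sqrt6\,s}.
\end{equation}
It is antisymmetric in $d,d'$. Each site has twelve \emph{bent} pairs
($d\perp d'$) and three \emph{straight} pairs ($d'=-d$). At zero momentum they span
\begin{equation}
\Lambda^2\mathbb R^6=
\underbrace{T_1^+\oplus T_1^-\oplus T_2^-\oplus E^+\oplus A_2^+}_{\rm bent}
\oplus\underbrace{T_1^-}_{\rm straight}.
\label{eq:content}
\end{equation}
To see this, split $\mathbb R^6$ into combinations $o_i$ odd and $q_i$ even under
$d\to-d$, with $i=1,2,3$. Then $o_i\wedge o_j$ gives $T_1^+$, the products
$o_i\wedge q_j$ with $i\ne j$ give $T_1^-\oplus T_2^-$, $q_i\wedge q_j$ gives
$E^+\oplus A_2^+$, and $o_i\wedge q_i$ gives the straight $T_1^-$.

Write $\mathfrak g_2=\mathfrak{su}(3)\oplus\mathfrak m$ with
$\mathfrak m\simeq\mathbb C^3$. For $X\in\mathfrak m$ the curves $e^{\tau X}e$ are
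the great circles through $e$ in $G(2)/SU(3)=S^6$. Almost every link thus factors
uniquely (compare Ref.~\cite{WWW}) as
\begin{equation}
U=e^Xh,\qquad X\in\mathfrak m,\quad|Xe|<\pi,\quad h\in SU(3).
\end{equation}
This factorization is covariant under $SU(3)$ gauge transformations, link reversal
and $G$-parity. Under $\mu_\kappa$, $h$ is Haar distributed and independent of
$X$. The flip $X\to-X$ at fixed $h$ preserves $\mu_\kappa$ and reverses $u$ and
$v$.

Let $h_p$ be the plaquette made from the $h$'s, and $\chi_3$ the triplet
character. The two glue operators are
\begin{equation}
P_p=\sqrt2\,\operatorname{Im}\chi_3(h_p),\qquad
Q_{x;dd'}=\sqrt{7/6}\,\tr(JU_p),
\end{equation}
where in $Q$ the plaquette starts at $x$ along $d$ and returns along $d'$. At zero
momentum the three $P$'s form a $T_1^+$, and the twelve $Q$'s transform like the
bent $B$'s. None of $B,P,Q$ contains $A_1^\pm$.

\subsection{The ordering theorem}

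Define
\begin{equation}
\lambda_X=b^2c^3s^2,\qquad
\lambda_G=\begin{cases}(b/7)^4\,\kappa/7,&\kappa\le1,\\ (b/3)^4,&\kappa>1,\end{cases}
\qquad\lambda=\max(\lambda_X,\lambda_G).
\label{eq:lambdas}
\end{equation}
The two branches cross at $\kappa\simeq b$ and at $\kappa\simeq9/b$. The two-vector
branch $\lambda_X$ dominates between these values, so the jump of $\lambda_G$ at
$\kappa=1$ does not affect $\lambda$.

\paragraph{Theorem.}
\emph{There are constants $b_0,C_0,C>0$ such that the following holds for
$0<b\le b_0$, all $\kappa>0$ and all $L\ge8$.}
\begin{enumerate}[label=(\roman*)]
\item \emph{The axial-vector mass obeys $|M_{1^{+-}}+\ln\lambda|\le Cb$, and
$M_\Gamma\ge M_{1^{+-}}-Cb$ for every $\Gamma$.}
\item \emph{The spin-zero channels obey}
\begin{equation}
M_{0^{--}},\ M_{0^{+-}}\ \ge\ M_{1^{+-}}+\ln(1/b)-C .
\label{eq:scalargap}
\end{equation}
\item \emph{If $\kappa\ge C_0b$, then $M_\Gamma\ge M_{1^{+-}}+bcs/C$ for every
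$\Gamma\ne T_1^+$.}
\end{enumerate}

\section{Why no scalar channel can be the lightest}
\label{sec:scalar}

\subsection{Complex couplings for each time slab}

We use the following form of the cluster expansion, proved in
Appendix~\ref{app:cluster}.

\paragraph{Cluster bound.}
Take independent link variables and a complex weight $\prod_\sigma(1+f_\sigma)$,
where $\sigma$ runs over links and plaquettes and $f_\sigma$ depends on the links
of $\sigma$. There is an absolute $\epsilon_0>0$ such that, if all
$\|f_\sigma\|_9\le\epsilon_0$, the partition function is nonzero and
\begin{equation}
|\langle\cO\cO'\rangle-\langle\cO\rangle\langle\cO'\rangle|
\le C_k\|\cO\|_9\|\cO'\|_9\,e^{-\operatorname{dist}(\cO,\cO')}
\label{eq:cluster}
\end{equation}
for observables depending on at most $k$ links. The norms are $L^9$ norms in the
product measure.

Fix $\kappa_0<1$ with $e^{2\kappa_0}-1\le\epsilon_0$. We give each slab its own
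complex couplings $(w,z)$, with physical values $(b,1)$. The meaning of $z$ depends
on the regime.

\paragraph{Small hopping, $\kappa\le\kappa_0$.}
Replace $b$ by $w$ and $\kappa$ by $z\kappa$ in the slab. Use Haar measure as the
product measure, and put
\begin{equation}
\eta=\kappa/(2\kappa_0),\qquad q=1 .
\end{equation}
The glue operators in this regime are the $Q$'s.

\paragraph{Large hopping, $\kappa>\kappa_0$.}
Use $\mu_\kappa$ as the product measure. In the slab, replace $b\tr U_p$ by
\begin{equation}
w(\tr h_p+z\delta_p),\qquad\delta_p=\tr U_p-\tr h_p,
\end{equation}
and put
\begin{equation}
\eta=1/(2+2\kappa),\qquad q=0 .
\end{equation}
The glue operators are now the $P$'s. In this regime we take
$\lambda_G=(b/3)^4$, which leaves $\lambda$ unchanged for small $b$.

The term of $\delta_p$ linear in the $X$'s is a sum of traces $\tr(Xg)$ with
$g\in SU(3)$. Conjugation by the center of $SU(3)$ fixes $g$ and averages $X$ to
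zero, so these traces vanish. Hence $|\delta_p|\le C\sum_{\ell\in p}(1-r_\ell)$.
The density of $r$ also gives
\begin{equation}
\E\exp\big[\tfrac12(1+\kappa)(1-r)\big]\le C .
\label{eq:moment}
\end{equation}

In both regimes $\eta\le1/2$, and the cluster bound therefore applies on the
polydisc
\begin{equation}
|w|\le\bar w,\qquad|z|\le1/\eta ,
\label{eq:polydisc}
\end{equation}
with $\bar w$ independent of $\kappa$. The deformed weights keep gauge invariance,
$G$-parity and the spatial symmetries. Moreover,
\begin{equation}
\lambda_X\asymp b^2\eta^{q+2},\qquad\lambda_G\asymp b^4\eta^q .
\label{eq:scales}
\end{equation}

Let $\cO_\alpha$ be the zero-momentum sums $L^{-3/2}\sum_x$ of the fifteen $B$'s
and of the glue operators of the regime. The local operators have bounded $L^9$
norms; for $B$ this follows from Eq.~\eqref{eq:moment} and $|u|^2\le2(1-r)$. They
are odd, so their means vanish. Summing Eq.~\eqref{eq:cluster} over positions
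bounds every correlator $\langle\cO_\alpha(0)\cO_\beta(k)\rangle$ by $C$ on the
polydisc.

\subsection{Exact zeros of the slab kernel}

Consider the part $K^-$ of the slab kernel that is odd under $G$-parity on its
first argument. We claim that $w^nz^j$ can occur in $K^-$ only if
\begin{equation}
(n\ge2\ \text{and}\ j\ge q+2)\qquad\text{or}\qquad(n\ge4\ \text{and}\ j\ge q).
\label{eq:ideal}
\end{equation}

A term of order $w^n$ contains $n$ temporal plaquettes. It is a gauge-invariant
function of the spatial links beneath them. For $n\le4$ these links form a forest,
unless they are the four sides of a plaquette.

For large hopping, call a plaquette \emph{marked} if it carries $\delta_p$. A term
of order $z^j$ has $j$ marked plaquettes, and it depends on the unmarked links only
through $h$. On a forest we can gauge all $h$'s to the identity. If $j\le1$, what
remains is an $SU(3)$-invariant function of at most one vector
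$X\in\mathbb C^3$. It depends only on $|X|$ and is even. A forest therefore needs
$j\ge2$, and hence $n\ge2$.

For small hopping, restore the scalars. A term of order $z^j$ depends on $S_x$ at
no more than $j$ sites, so it is even if $j=0$. On a forest we can gauge all links
to the identity. The result is invariant under a separate $G(2)$ rotation of each
connected component. Since $G(2)$ is transitive on orthonormal pairs, one rotation
reverses any two given vectors. An odd term therefore needs three of the $j$ sites
in one component, so $j\ge3$ and $n\ge2$. This proves Eq.~\eqref{eq:ideal}.

\paragraph{The two-vector coefficient.}
At order $w^2$ and $z=1$, only two distinct links with a common vertex $x$ can give
an odd term. Indeed, a gauge-invariant function of isolated links depends only on
their $r$'s. Invariance under $SU(3)$ gives $\E V=c\,ee^T$. Integrating the
temporal links at the two far ends therefore leaves
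\begin{equation}
c^2\,\E_V\big[(a_1\cdot Va_1')(a_2\cdot Va_2')\big],\qquad a_i=U_ie,\quad a_i'=U_i'e .
\end{equation}
The only odd $SU(3)$ invariant in $\mathbf7\otimes\mathbf7$ is $J$. Its coefficient
in $\E[V\otimes V]$ is $\E\tr(J^TVJV^T)/36=c/6$, because $VJV^T=J_{Ve}$. The $w^2$
coefficient of $K^-$ is thus $c^3s^2\sum B(U)B(U')$, summed over sites and
unordered pairs.

\paragraph{The glue coefficient.}
By the forest argument, only the four sides of a plaquette contribute to $w^4z^q$.

For large hopping, use $\tr h=1+\chi_3+\bar\chi_3$. Each of the four corner
integrations gives a factor $1/3$, and the result is
$1+3^{-4}[\chi_3(h_p)\bar\chi_3(h'_p)+{\rm c.c.}]$. Its odd part is
$3^{-4}P_p(U)P_p(U')$.

For small hopping, the single hopping factor must sit at a corner. The other three
corners give $1/7$ each. At that corner we use
$\int V\otimes V\otimes V\,dV=O\otimes O/42$. The result is
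\begin{equation}
\frac{\kappa}{7^3\cdot42}\tr(JU_p)\tr(JU_p')=\frac{\kappa}{7^5}\,Q(U)Q(U').
\end{equation}

At the physical couplings, and on zero-momentum states, these two coefficients
together give the finite-rank kernel
\begin{equation}
\sum_\alpha\lambda_\alpha\,\cO_\alpha(U)\cO_\alpha(U').
\label{eq:finiterank}
\end{equation}
Here $\lambda_\alpha=\lambda_X$ for the $B$'s and $\lambda_\alpha=\lambda_G$ for the
glue operators.

\subsection{An exact renewal equation for the masses}

Let $\cO$ be a bounded, real, gauge-invariant, odd, zero-momentum function on a
slice, and put $D_N=\langle\cO(0)\cO(N)\rangle$. Fix a slab $t$. In the numerator
of $D_N$, everything before that slab integrates to an odd, zero-momentum function.
Only $K^-$ contributes, so the numerator obeys Eq.~\eqref{eq:ideal} in the
variables of slab $t$. That condition survives multiplication by any power series,
so it also holds for $D_N$.

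Let $\pi_t$ keep the whole $w_t^2$ coefficient and the monomial $w_t^4z_t^q$,
evaluated at the physical couplings. Let $\pi_t'$ keep all the other terms. By
Eq.~\eqref{eq:ideal}, no lower monomial of the numerator feeds the terms kept by
$\pi_t$. They are therefore the corresponding terms of the numerator, divided by
the partition function at $w_t=0$. That partition function factorizes, and
Eq.~\eqref{eq:finiterank} gives
\begin{equation}
\pi_tD_N=\sum_\alpha\lambda_\alpha
\langle\cO(0)\cO_\alpha(t-1)\rangle_{[0,t-1]}\,
\langle\cO_\alpha(t)\cO(N)\rangle_{[t,N]} .
\label{eq:factor}
\end{equation}
The subscripts denote separate lattices with free time boundaries.

Every monomial kept by $\pi'_t$ is divisible by $w^3z^{q+2}$, $w^4z^{q+1}$ or
$w^5z^q$. On the polydisc \eqref{eq:polydisc}, Cauchy's estimate assigns
$w^nz^j$ the factor $(b/\bar w)^n\eta^j$. For $b\le\bar w/2$ these factors sum to at
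most
\begin{equation}
C\big(b^3\eta^{q+2}+b^4\eta^{q+1}+b^5\eta^q\big)\le Cb\lambda .
\end{equation}
Here we used Eq.~\eqref{eq:scales}; the middle term is the geometric mean of the
other two. Applying the estimate in all slabs at once, we obtain
\begin{equation}
(R_k)_{\alpha\beta}\equiv\pi_1'\cdots\pi_k'
\langle\cO_\alpha(0)\cO_\beta(k)\rangle_{[0,k]},\qquad
\|R_k\|\le C(Cb\lambda)^k .
\label{eq:Rk}
\end{equation}
Define $Y_k$ in the same way from $\langle\cO_\alpha(0)\cO(k)\rangle$, and $A_k$
from $\langle\cO(0)\cO(k)\rangle$. They obey the same bound. Their prefactors may
depend on $\cO$ and $L$, but the rate $Cb\lambda$ does not.

Form the series $R(\zeta)=\sum_{k\ge0}R_k\zeta^k$, and likewise $Y,A,D$. The series
$R,Y,A$ are analytic for $|\zeta|<\zeta_*\equiv1/(C_1b\lambda)$, with $C_1$ a large
constant. Put
\begin{equation}
\Lambda=\operatorname{diag}(\lambda_\alpha),\qquad
\cM(\zeta)=\Lambda^{1/2}R(\zeta)\Lambda^{1/2}.
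\end{equation}
Expanding $\prod_t(\pi_t+\pi_t')$ and using Eq.~\eqref{eq:factor} at each $\pi_t$
gives
\begin{equation}
D(\zeta)=A(\zeta)+\zeta\,Y(\zeta)^T\Lambda^{1/2}
[1-\zeta\cM(\zeta)]^{-1}\Lambda^{1/2}Y(\zeta).
\label{eq:renewal}
\end{equation}
For the correlator matrix $\mathbf D$ of the $\cO_\alpha$ themselves, this reads
\begin{equation}
1+\zeta\Lambda^{1/2}\mathbf D(\zeta)\Lambda^{1/2}=[1-\zeta\cM(\zeta)]^{-1}.
\label{eq:renewal2}
\end{equation}
The matrix $\cM$ commutes with the cubic group, and time reflection makes it
symmetric. For real $\zeta$, let $m_\Gamma(\zeta)$ be its largest eigenvalue in the
channel $\Gamma$. Set $m_\Gamma=0$ if $\Gamma$ does not occur among the
$\cO_\alpha$.

\paragraph{Spectral criterion.}
\emph{If $\zeta m_\Gamma(\zeta)=1$ has a solution in $(0,\zeta_*)$, the smallest one
equals $e^{M_\Gamma}$. Otherwise $e^{M_\Gamma}\ge\zeta_*$.}

To prove this, write
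$D_N=(\cO\varphi,\mathbb T^N\cO\varphi)/(\varphi,\mathbb T^N\varphi)$. The
denominator is asymptotic to a positive constant times $\tau_0^N$. Every
correlator in the channel $\Gamma$ therefore has a generating function analytic for
$|\zeta|<e^{M_\Gamma}$. By Eq.~\eqref{eq:renewal2}, no solution lies below
$e^{M_\Gamma}$.

Conversely, suppose $e^{M_\Gamma}<\zeta_*$. Choose $\cO=\psi/\varphi$, where $\psi$
is a top eigenfunction in the channel. This function is bounded because the kernel
is bounded. Then $D(\zeta)$ has positive coefficients and radius of convergence
$e^{M_\Gamma}$. By Pringsheim's theorem it is singular at $\zeta=e^{M_\Gamma}$.
Since $Y$ lies in the channel $\Gamma$, Eq.~\eqref{eq:renewal} shows that $1/\zeta$
is an eigenvalue of $\cM(\zeta)$ in that channel. Hence
$\zeta m_\Gamma(\zeta)\ge1$ there, and continuity from $\zeta=0$ gives a solution no
larger than $e^{M_\Gamma}$.

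\subsection{The mass formula and the scalar gap}

The channels $A_1^\pm$ do not occur among the $\cO_\alpha$. The criterion gives
at once
\begin{equation}
e^{-M_{0^{\pm-}}}\le C_1b\lambda .
\label{eq:scalarbound}
\end{equation}

For the remaining channels, Eq.~\eqref{eq:Rk} gives $R(\zeta)=R_0+O(b)$ when
$|\zeta|\le2/\lambda$. At $b=0$ the $B$'s are orthonormal for every $\kappa$,
because $\E u=0$ and $\E uu^T=s(1-ee^T)$. The $P$'s are orthonormal and orthogonal
to the $B$'s, because $h$ is Haar distributed and independent of $X$. For large
hopping, analyticity in the spatial plaquette coupling then gives $R_0=1+O(b)$.

For small hopping, the $B$'s and $Q$'s are orthonormal at $b=\kappa=0$: in any
off-diagonal product, some link or scalar occurs only once. Entries of $R_0$
involving a $Q$ thus have an error $O(b+\kappa)$. In $\cM$ they are multiplied by
at most $(\lambda\lambda_G)^{1/2}$, and $\kappa(\lambda_G/\lambda)^{1/2}\le Cb$ by
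Eq.~\eqref{eq:scales}. In both regimes, therefore,
\begin{equation}
\cM(\zeta)=\Lambda+O(b\lambda),\qquad|\zeta|\le2/\lambda .
\label{eq:Mleading}
\end{equation}

The channel $T_1^+$ occurs among both the $B$'s and the glue operators. Hence
$m_{T_1^+}=\lambda[1+O(b)]$, while $m_\Gamma\le\lambda(1+Cb)$ for all $\Gamma$. The
criterion proves part (i), and Eq.~\eqref{eq:scalarbound} then proves part (ii).

Part (iii) also follows when $\kappa\ge10/b$. In that range
$\lambda_X\le b^2/\kappa^2\le0.81\,\lambda_G$, and the glue operators occur only in
$T_1^+$. Every other channel is heavier by at least $\ln(1/0.81)-O(b)$.

\section{Fine structure of the two-vector multiplet}
\label{sec:fine}

It remains to treat $C_0b\le\kappa\le10/b$. Here $\lambda\le C\lambda_X$ and
$b\le Cs$, and the fifteen states of Eq.~\eqref{eq:content} are degenerate at leading
order. Let $R^{BB}$ be their block of $R$. Appendix~\ref{app:remainder} shows that,
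for $0\le\zeta\le2/\lambda$,
\begin{equation}
R^{BB}(\zeta)=\rho(\zeta)\,1+b\,(H_{\rm s}+\zeta\lambda_XH_{\rm t})+O(b^2s),
\qquad\rho=1+O(b).
\label{eq:RBB}
\end{equation}
The matrix $H_{\rm s}$ is the first-order coefficient of
$\langle B_\alpha(0)B_\beta(0)\rangle$ in the spatial plaquette coupling. The matrix
$c^3s^2H_{\rm t}$ is the $w^3$ coefficient of
$\langle B_\alpha(0)B_\beta(1)\rangle$ at $z=1$ without spatial plaquettes. Both are
taken at zero momentum, and multiples of the identity are absorbed in $\rho$.

The calculation uses four identities, valid for $n\perp e$:
\begin{equation}
\E U=c\,ee^T,\qquad\E[(n\cdot u)U]=s\,ne^T,\qquad
\E[(n\cdot v)U]=s\,en^T,\qquad UJv=-Ju .
\label{eq:ids}
\end{equation}
The first three follow from $SU(3)$ invariance. The last is
$U(e\times U^Te)=Ue\times e$, and it implies
\begin{equation}
\E[Ju\cdot UJv]=-6s .
\label{eq:key}
\end{equation}

On the direction space $\mathbb R^6$, let $\sigma$ send $d$ to $-d$, and let $\nu$
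send $d$ to the sum of its four perpendicular directions. A hat denotes the induced
action on $\Lambda^2\mathbb R^6$, as in $\hat\sigma=\sigma\otimes1+1\otimes\sigma$.
Let $\Pi$ project on the bent pairs. Below, $\alpha$ and $\beta$ denote pairs of
links at definite positions, before the sum over translations.

\subsection{One spatial plaquette}

We need the connected average of $B_\alpha B_\beta\tr U_p$. It vanishes unless $p$
contains every link that belongs to only one of $\alpha,\beta$. There are four
cases.

\paragraph{Equal pairs.}
The weight $B_\alpha^2$ replaces $c$ by $c'$ in the mean of each of its two links.
If $p$ contains both links, the additional term $u_d\cdot u_{d'}$ is odd under
$u_d\to-u_d$ and drops out. Each link lies in four spatial plaquettes. A straight
pair thus gives $8c^3(c'-c)$, and a bent pair gives
$c^2(c'^2-c^2)+6c^3(c'-c)$. The difference is $c^2(c'-c)^2$.

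\paragraph{One common link and a common vertex.}
Take $\alpha=(d,d')$ and $\beta=(d,d'')$. The plaquette must be spanned by
$d'\perp d''$. Its other two links reduce the relevant part of $\tr U_p$ to
$c^2u_{d'}\cdot u_{d''}$. The average is $c^2s^2\,\E|u_d|^2/(6s^2)=c^2s$. These
entries form $c^2s\,\hat\nu$.

\paragraph{One common link and different vertices.}
The two unshared links must be opposite sides of $p$. Thus $\alpha=(d,d')$ at $x$
and $\beta=(-d,d')$ at $x+d$, with $d\perp d'$. Averaging the fourth link gives $c$.
Averaging the unshared links gives $s^2Ju\cdot UJv$ on the common link $U$. By
Eq.~\eqref{eq:key} the entry is $-cs$. Since $\hat\sigma$ annihilates straight
pairs, these entries form $-cs\,\hat\sigma$.

\paragraph{No common link.}
The pairs are opposite corners of $p$. Averaging the two links of $\beta$ produces
$s^2(\tr J)\,ee^T=0$.

Up to a multiple of the identity, we have found
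\begin{equation}
H_{\rm s}=c^2(c'-c)^2\,\Pi+c^2s\,\hat\nu-cs\,\hat\sigma .
\end{equation}

\subsection{Three temporal plaquettes}

Each link of $\alpha$ and of $\beta$ must lie under one of the three plaquettes. The
pairs are therefore equal or share one link.

\paragraph{Equal pairs.}
The third plaquette contributes to the connected average only if it lies over a
link of $\alpha$ or over a link touching $\alpha$. There are four touching links at
the common vertex and five at each far end. None joins two of these three vertices.
The sum is therefore the same for all $\alpha$.

\paragraph{One common link and a common vertex.}
Take $\alpha=(d,d')$ and $\beta=(d,d'')$, now for any three distinct directions. Let
$V$ be the temporal link at the vertex, with vectors $u_V,v_V$. Average the far
temporal links and the two spatial links that occur in neither operator. The three
plaquettes become
\begin{equation}
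c\,(U_de)\cdot V(U'_de),\qquad c^2\,(U_{d'}e)\cdot Ve,\qquad
c^2\,(U'_{d''}e)\cdot V^Te .
\end{equation}
Averaging the four remaining spatial links against $B_\alpha B_\beta$ gives
\begin{equation}
\frac{c^5s^4}{6s^2}\,\E[Ju_V\cdot VJv_V]=-c^5s^3 .
\end{equation}
After division by $c^3s^2$ the entry is $-c^2s$. It connects any two distinct
directions, so these entries form $-c^2s(\hat\nu+\hat\sigma)$.

\paragraph{One common link and different vertices.}
Let $x$ be the vertex of $\alpha$ and $y$ that of $\beta$. Averaging the unshared
link of $\alpha$ leaves a multiple of $Ju\cdot u_{V_x}$, where $u$ belongs to the
common link. By Eq.~\eqref{eq:ids}, in $\tr(UV_yU'^TV_x^T)$ we may then replace $U$
by a multiple of $(Ju_{V_x})e^T$, and $U'$ by a matrix of the form $en^T$. The trace
contains the factor $Ju_{V_x}\cdot V_xe=0$.

Up to a multiple of the identity, therefore,
\begin{equation}
H_{\rm t}=-c^2s\,(\hat\nu+\hat\sigma).
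\end{equation}

\subsection{The axial vector is the ground state}

The $\hat\nu$ terms cancel in the sum:
\begin{equation}
H_{\rm s}+H_{\rm t}=c^2(c'-c)^2\,\Pi-cs(1+c)\,\hat\sigma .
\label{eq:H}
\end{equation}
Table~\ref{tab:fine} lists the eigenvalues. The largest belongs to $T_1^+$ and
exceeds all others by at least $2cs(1+c)$.

\begin{table}[h]
\caption{Eigenvalues of Eq.~\eqref{eq:H}, with $\Delta=c^2(c'-c)^2$. A larger
eigenvalue means a smaller mass.}
\label{tab:fine}
\begin{tabular}{ccc}
\toprule
states & channel & eigenvalue\\
\midrule
$o_i\wedge o_j$ & $T_1^+$ & $\Delta+2cs(1+c)$\\
$o_i\wedge q_j$, $i\ne j$ & $T_1^-,\ T_2^-$ & $\Delta$\\
$o_i\wedge q_i$ & $T_1^-$ & $0$\\
$q_i\wedge q_j$ & $E^+,\ A_2^+$ & $\Delta-2cs(1+c)$\\
\bottomrule
\end{tabular}
\end{table}

Let $\Gamma\ne T_1^+$ and put $\zeta=e^{M_\Gamma}$. If $\zeta>2/\lambda$, part (i)
already gives the required gap. Otherwise $\Gamma$ occurs among the $B$'s and
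$\zeta m_\Gamma(\zeta)=1$.

For large hopping, the channel $\Gamma$ contains no glue operator. For small hopping
and $C_0$ large, Eq.~\eqref{eq:Mleading} puts the $Q$ block below $\lambda_X/2$. The
off-diagonal block is $O(b\lambda_X)$, so it shifts $m_\Gamma$ by
$O(b^2\lambda_X)$, and $s\asymp1$ in this regime. In either case $m_\Gamma$ is the
top eigenvalue of $\lambda_XR^{BB}$ in the channel, up to $O(b^2s\lambda_X)$.

In particular $\zeta\lambda_X=1+O(b)$. Since $\|H_{\rm t}\|\le Cs$, we may replace
$\zeta\lambda_X$ by $1$ in Eq.~\eqref{eq:RBB}. On the other hand, $m_{T_1^+}$ is at
least the $T_1^+$ diagonal entry of $\lambda_XR^{BB}$, whatever the mixing with
glue. Hence
\begin{equation}
\zeta m_{T_1^+}(\zeta)\ge1+b\,\zeta\lambda_X\,[2cs(1+c)-Cbs]\ge1+bcs
\end{equation}
once $C_0$ is large and $b_0$ is small. By Eq.~\eqref{eq:Rk}, the function
$\zeta m_{T_1^+}(\zeta)$ has Lipschitz constant $C\lambda$ on $[0,2/\lambda]$. It
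therefore first reaches $1$ at least $bcs/(C\lambda)$ below $e^{M_\Gamma}$. This
proves part (iii) and completes the proof of the theorem.

At fixed $\kappa$ one has $\lambda_G/\lambda_X=O(b^2)$, and mixing with glue is of
higher order in every channel. Table~\ref{tab:fine} then gives the splitting to
the nearest competitor,
\begin{equation}
M_{1^{--}}-M_{1^{+-}}=2bcs(1+c)+O(b^2).
\end{equation}

\section{The dressed $\mathbf{1539}_H$ parent does not vanish}
\label{sec:UV}

We now return to the continuum operator question. Ref.~\cite{Masi} finds a unique
odd operator $\chi F^4$ of dimension nine with one dark Higgs field $\chi$. When
$\chi$ lies in $\Xi\sim\mathbf{1539}_H$, its undressed $E_7$ parents vanish on the
dark component. Whether an insertion of $\Phi\sim\mathbf{1463}_H$ restores it was
left open.

We use the conventions of that reference. The symplectic form turns
$\Phi\in\mathrm{Sym}^2\mathbf{56}$ and $\Xi\in\Lambda^2\mathbf{56}$ into
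endomorphisms $R_\Phi$ and $K_\Xi$ of the $\mathbf{56}$. On
$\mathbf{27}\oplus\overline{\mathbf{27}}$, their neutral components have the forms
$\operatorname{diag}(A,-A^T)$ and $\operatorname{diag}(A',A'^T)$. With
$\mathbf{27}=(\mathbf7,\mathbf3)\oplus(\mathbf1,\bar{\mathbf6})$, the vacuum has
$A=v_S(2\oplus-7)$, and the dark field is $A'=J_\chi\otimes1_3$.

Consider the $E_7$-invariant operator of dimension ten
\begin{equation}
\cO_{10}=\operatorname{Tr}_{\mathbf{56}}\Big(R_\Phi K_\Xi\,
\big[F_{\mu\nu}F^{\mu\nu},\,F_{\rho\sigma}\tilde F^{\rho\sigma}\big]\Big).
\end{equation}
A $G(2)$ field strength acts identically on the six copies of the $\mathbf7$ and
annihilates the rest. On $(\mathbf7,\mathbf3)$ the pair $(R_\Phi,K_\Xi)$ equals
$(2v_S,J_\chi)$. On the conjugate block it equals $(-2v_S,-J_\chi)$. The two blocks
cancel without $R_\Phi$, but they add when it is present:
\begin{equation}
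\cO_{10}\big|_{\rm dark}=12\,v_S\,\tr_{\mathbf7}\Big(J_\chi
\big[F_{\mu\nu}F^{\mu\nu},\,F_{\rho\sigma}\tilde F^{\rho\sigma}\big]\Big).
\label{eq:O10}
\end{equation}

This polynomial is not zero. Take $F_{01}=F_{23}=T$ and $F_{13}=T'$, with
$T,T'\in\mathfrak g_2$ and the other independent components zero. The trace is then
a nonzero multiple of $\tr(J_\chi[T'^2,T^2])$. The squares $T^2$ span a submodule
of $\mathrm{Sym}^2\mathbf7=\mathbf1\oplus\mathbf{27}$. A nonzero $T^2$ has nonzero
trace and a zero eigenvalue, so this submodule is the whole space. Commutators of
symmetric matrices span $\mathfrak{so}(7)$, which contains $J_\chi$. Some choice of
$T,T'$ therefore gives a nonzero trace.

Nor is the operator redundant. Its five-point contact amplitude with helicities
$(0,-,-,+,+)$ is $\langle12\rangle^2[34]^2$ times the color tensor
$\tr(J_\chi[\{T_1,T_2\},\{T_3,T_4\}])$, which we have just shown to be nonzero. It is
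thus the dimension-nine operator of Ref.~\cite{Masi}.

A term $c_{10}\cO_{10}/M_*^6$ generates this operator with coefficient
$12c_{10}v_S/M_*^6$. The benchmark of that reference has $v_S/M_*=O(1)$, so $E_7$
symmetry gives no further parametric suppression. The value of $c_{10}$ depends on
the ultraviolet completion.

\section{Conclusions and outlook}

\paragraph{Odd-state spectroscopy.}
At strong lattice coupling the competition between $1^{+-}$ and $0^{--}$ is decided
for every Higgs coupling. A deeply bound or near-threshold scalar cannot undercut
the axial vector, since Eq.~\eqref{eq:scalargap} bounds the whole scalar spectrum.
For $\kappa\ge C_0b$ the odd ground state is $1^{+-}$. This range includes the
two-vector regime, its crossing with the $SU(3)$ glueball, and the decoupling
limit.

\paragraph{Ultraviolet stability.}
The separated $\mathbf{1539}_H$ does not forbid the leading pure-dark odd operator
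once $\mathbf{1463}_H$ condenses. Removing that operator by symmetry requires an
additional selection rule, such as the $\mathbb Z_{2,D}$ postulated in
Ref.~\cite{Masi}. The chiral obstruction found there is unaffected.

\paragraph{Open calculations.}
We have not estimated $b_0$, and the theorem does not reach the weak-coupling
region where the continuum limit is taken. The Higgs length is fixed, and all
masses refer to zero momentum. For $\kappa<C_0b$ the scalars are excluded, but the
five channels of the bent multiplet are not ordered among themselves.

\appendix

\section{Proof of the cluster bound}
\label{app:cluster}

Regard links and plaquettes as cells, adjacent when they share a link. Add two
further cells with factors $1+\xi\cO$ and $1+\xi'\cO'$. Expanding the product writes
the partition function as a gas of connected sets of cells, and sets with no common
link are independent.

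Each link belongs to at most nine cells: six plaquettes, itself and the two
observables. Finner's inequality \cite{Finner} states that
$\E\prod_i|f_i|\le\prod_i\|f_i\|_9$ when each independent variable enters at most
nine of the $f_i$. The activity of a connected set is thus bounded by the product
of the norms of its cells.

At most $C^m$ connected sets of $m$ ordinary cells contain a given cell. Take
$\epsilon_0$ small, and take $|\xi|\|\cO\|_9$ and $|\xi'|\|\cO'\|_9$ below a constant
depending only on $k$. Then the Koteck\'y--Preiss condition \cite{KP} holds with an
extra factor $e^m$ for each set of $m$ cells. It follows that the partition function
is nonzero and that its logarithm is a convergent sum over clusters. The clusters
containing a given cell remain absolutely summable after each is weighted by the
exponential of its size.

The connected correlator is the coefficient of $\xi\xi'$ in this logarithm. Only
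clusters containing both observables contribute, and their size is at least the
distance between them in the maximum norm. Cauchy's estimate in $\xi,\xi'$ gives
Eq.~\eqref{eq:cluster}.

\section{Remainder estimate for the two-vector block}
\label{app:remainder}

We prove Eq.~\eqref{eq:RBB}. Recall that $\lambda\le C\lambda_X$, $b\le Cs$ and
$\zeta\le2/\lambda_X$. By Eq.~\eqref{eq:Rk}, the terms with $k\ge3$ contribute
$O(b^3)=O(b^2s)$.

Give the spatial plaquettes and links complex couplings of the same kind as the
slab couplings. For a Taylor monomial, let $m$ be its total plaquette degree and $j$
its total degree in the $z$ variables. For $k\le2$, Cauchy's estimate bounds its
contribution by $C(b/\bar w)^m\eta^j$. The sum over all multiples of that monomial
obeys the same bound with a larger $C$. The matrix $R_k$ keeps a subset of the
monomials of the correlator, each containing at least three plaquettes from every
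slab.

\paragraph{Small hopping.}
Here $s\asymp1$, so an error $O(b^2)$ is sufficient. This covers $k=2$ and the
higher orders of $R_0^{BB}$. In $R_1^{BB}$, the two operators are linear in the
scalars at six distinct sites. Each hopping factor reaches two sites, so the
average vanishes unless $j\ge3$. The terms with $m=3$ give $b\lambda_XH_{\rm t}$ and
a multiple of the identity. The rest are $O(b^4\kappa^3)=O(b^2\lambda_X)$.

\paragraph{Large hopping: preliminary rules.}
Now $\eta\asymp s$ and $\lambda_X\asymp b^2s^2$. Each Taylor coefficient is a sum of
cumulants, in the product measure, of $B_\alpha B_\beta$ with marked entries
$\delta_p$ and unmarked entries $\tr h_p$. We use two rules.
\begin{enumerate}[label=(\alph*)]
\item For $k\ge1$, each of the four links of the two operators must lie in a marked
plaquette. Otherwise the flip $X\to-X$ on that link reverses the sign.
\item A cumulant vanishes if an unmarked plaquette has a link that occurs in no
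other entry, apart from copies of the same unmarked plaquette. Its $h_p$ is then
Haar distributed and independent of the other entries.
\end{enumerate}

\paragraph{No slab.}
At $j=0$ the weight depends only on the $h$'s. The $X$'s keep their product
distribution, and the $B$'s remain orthonormal. Every other monomial has $j\ge1$,
so $R_0^{BB}$ equals the identity plus its first-order term, up to $O(b^2s)$.

\paragraph{One slab.}
Rule (a) gives $j\ge2$. The terms with $m=3$ again give $b\lambda_XH_{\rm t}$ and a
multiple of the identity. Terms with $m\ge5$, or with $m=4$ and $j\ge3$, sum to
$O(b^5s^2+b^4s^3)=O(b^2s\lambda_X)$.

There remains $m=4$, $j=2$. At most one plaquette is spatial, so rule (a) forces both
marked plaquettes to be temporal and $\alpha=\beta$. Any other plaquette has at least
two links outside these two, and distinct plaquettes share at most one link. By
rule (b), each of the two unmarked plaquettes must coincide with a marked one. The
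cumulant therefore lives on two plaquettes joined along a temporal link, and it is
the same for every $\alpha$. It contributes a multiple of the identity of size
$O(b^2\lambda_X)$.

\paragraph{Two slabs.}
In each slab, a monomial kept by $\pi'$ has total degree at least five in $(w,z)$.
Thus $m\ge6$ and $m+j\ge10$. Since $b\le Cs$, the terms with $m+j\ge11$ sum to
$O(b^6s^5)=O(b^2s\lambda_X^2)$.

If $m+j=10$, there is no spatial plaquette, and rule (a) forces the monomial
$w^3z^2$ in each slab. The marked plaquettes lie over $\alpha$ in the first slab and
over $\beta$ in the second. Rule (b), applied to the links of the outer slices,
puts the unmarked plaquettes there as well.

Suppose $\alpha\ne\beta$, and consider any moment in the cumulant that contains the
operators. Integrating the first slice and slab gives an odd, gauge-invariant
function of the two links of $\alpha$ on the middle slice. One of these links does
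not belong to $\beta$ and can be integrated out. What remains is an odd,
gauge-invariant function of a single link, which is zero. For $\alpha=\beta$ the
cumulant lives on the same complex for every pair. It therefore contributes a
multiple of the identity, of size $O(b^2\lambda_X^2)$.

Multiplying $R_k^{BB}$ by $\zeta^k$ and collecting the multiples of the identity in
$\rho(\zeta)$ proves Eq.~\eqref{eq:RBB}.

\end{document}
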